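# Quasi-thin weakly distance-regular digraphs are commutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Lv and Wang classified the commutative quasi-thin weakly distance-regular digraphs. We prove that every weakly distance-regular digraph whose intersection numbers are at most 2 is commutative. Their classification therefore holds with no commutativity hypothesis.

## 1. Introduction

Let $\Gamma$ be a finite, simple, strongly connected digraph, and put $\tilde\partial(y,z)=(\partial(y,z),\partial(z,y))$. Following Wang and Suzuki [1], $\Gamma$ is *weakly distance-regular* if the number
$$p_{rs}^t=|\{y:\tilde\partial(o,y)=r,\ \tilde\partial(y,z)=s\}|$$
depends only on $r$, $s$ and $t=\tilde\partial(o,z)$. It is *commutative* if $p_{rs}^t=p_{sr}^t$ for all $r,s,t$. It is *thin* or *quasi-thin* if its largest intersection number $p_{rs}^t$ is 1 or 2, respectively.

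**Previous results.** Suzuki [2] classified the thin digraphs, all of which are commutative, and proved commutativity in valency 2. The commutative digraphs of valency 2 and 3 were classified in [1, 3, 4, 5]. The paper [4] treats valency 3 with girth more than 2 and two types of arcs, and does not assume commutativity.

Yang, Lv and Wang [6] classified the *commutative* quasi-thin digraphs of valency more than 3. Later classifications, such as [7, 8, 9], also assume commutativity. To our knowledge the noncommutative quasi-thin case has remained open. We settle it.

**Theorem 1.** *Every weakly distance-regular digraph whose intersection numbers are all at most 2 is commutative.*

Together with [1–6], this determines all quasi-thin weakly distance-regular digraphs. In particular, combining it with [6, Theorem 1.1], which gives the list below in the commutative case, we obtain the following.

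**Corollary 2.** *Every quasi-thin weakly distance-regular digraph of valency more than 3 is isomorphic to one of:*

1. $\mathrm{Cay}(\mathbb Z_8,\{1,2,3,6\})$;
2. $\mathrm{Cay}(\mathbb Z_{4p},\{1,2,2p+i,2p+1,2p+2\})$, $p\ne2-i$;
3. $\mathrm{Cay}(\mathbb Z_4\times\mathbb Z_4,\{(0,1),(1,0),(2,0),(0,2)\})$;
4. $\mathrm{Cay}(\mathbb Z_q\times\mathbb Z_4,\{(0,1),(1,0),(1,2),(0,2+i)\})$, $q\ne3+i$;
5. $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_2,\{(0,1),(1,0),(2,0),(1,1)\})$;
6. $\mathrm{Cay}(\mathbb Z_{4q}\times\mathbb Z_2,\{(0,1),(1,0),(2,0),(2q+1,0),(2q+2,0),(2qi,1)\})$, $q\notin\{3,3+i\}$;
7. $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_4,\{(0,1),(1,0),(1,2),(0,2-i),(2,0),(2,2)\})$, $q\notin\{3,3+i\}$;
8. $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_n,\{(0,1),(1,0),(2,0),(0,-1)\})$;
9. $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_n,\{(0,1),(1,\frac{c+1}2),(1,\frac{c-1}2),(2,c),(0,-1)\})$, $c=n/\gcd(q,n)$ odd;
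10. $\mathrm{Cay}(\mathbb Z_{2n}\times\mathbb Z_q,\{(0,1),(1,\frac{t+1}2),(-1,\frac{1-t}2),(2,t),(-2,-t)\})$, $t=q/\gcd(q,n)$ odd.

*Here $i\in\{0,1\}$, $p\ge2$, $q\ge3$ and $3\le n\le q-(1+(-1)^q)/2$.*

Our first step needs no bound on the intersection numbers. Call a two-way distance of the form $(1,j)$ a *letter*.

**Theorem 3.** *In any weakly distance-regular digraph, if $p_{ab}^d=p_{ba}^d$ for all letters $a,b,d$, then the adjacency matrices of the letters commute.*

Section 2 uses a trace identity to describe a shortest failure of commutativity between letters. Sections 3–5 exclude such a failure when the intersection numbers are at most 2. Section 6 passes from letters to all relations. The proof of Theorem 1 does not use the classifications above. It quotes two results on association schemes, stated as (Q3) and (Q5) below.

## 2. The first failure of commutativity

In this section $\Gamma$ is any weakly distance-regular digraph, with vertex set $X$.

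We identify a two-way distance with the set of pairs having it, and call it a *relation*. Put $1=(0,0)$. For $r=(i,j)$, put $r^*=(j,i)$, and call $i$ the *length* and $j$ the *return distance* of $r$. We constantly use that these two numbers determine $r$.

Write $or=\{y:(o,y)\in r\}$, $k_r=|or|$ and $rs=\{t:p_{rs}^t>0\}$. A one-element set is identified with its element. Note that
$$t\in rs\iff s\in r^*t\iff r\in ts^*.$$

The letter $(1,q-1)$ has *type* $q$, so distinct letters have distinct types. A walk has a *word*, the sequence of letters of its arcs, and a *relation*, the two-way distance from its first vertex to its last. If $r$ lies in the product of the letters of a word $w$, we write $r\in w$. Every pair in $r$ is then joined by a walk with word $w$. If these walks are geodesics, $w$ is a *geodesic word* for $r$. A *corner* is a walk of length 2.

Let $d$ be a letter of type $q$. A *$d$-circuit* is a closed walk of length $q$ containing a $d$-arc. Let $L(d)$ be the set of letters occurring in geodesic words for $d^*$. The following facts are immediate.

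- A subwalk of a $d$-circuit that omits one of its $d$-arcs is a geodesic.
- The letters in $L(d)\setminus\{d\}$ have type less than $q$.
- For a letter $c$, each relation in $cd\cup dc$ has return distance at least $q-2$. Equality implies $c\in L(d)$.

Let $A_r$ be the adjacency matrix of $r$, and put $\hat r=A_r/k_r$ and $\tau=|X|^{-1}\operatorname{tr}$. For a word $w$, let $A_w$ be the product of the matrices of its letters. If $(y,z)\in r$, then
$$N_r(w):=\tau(\hat rA_w)$$
is the number of walks from $z$ to $y$ with word $w$.

Consider the condition
$$(C_q)\qquad p_{ab}^r=p_{ba}^r\ \text{ for all letters $a,b$ and all $r$ of return distance at most }q-2.$$
Condition $(C_2)$ always holds. Under $(C_q)$, a corner with word $ab$ on a closed walk of length at most $q$ can be replaced by one with word $ba$. Hence the letters of such a closed walk can be permuted freely.

**Lemma 2.1.** *Assume $(C_q)$. If the lengths of $r$ and $w$ add up to at most $q$, then $N_r(w)$ is unchanged by permuting $w$.*

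*Proof.* We have
$$N_r(w_1abw_2)-N_r(w_1baw_2)=\sum_t(p_{ab}^t-p_{ba}^t)\,\tau(\hat rA_{w_1}A_tA_{w_2}).$$
The trace vanishes unless $t$ has return distance at most $q-2$. ∎

**Proposition 2.2.** *Suppose $(C_q)$ holds and $(C_{q+1})$ fails. Then $q\ge3$, the relations $d=(1,q-1)$ and $\delta=(2,q-1)$ both exist, and:*

*(a) There is $\kappa>0$ such that $p_{ab}^\delta-p_{ba}^\delta=-\kappa(p_{ab}^d-p_{ba}^d)$ for all letters $a,b$. These differences are not all zero.*

*(b) Up to permuting letters, $d^*$ and $\delta^*$ have the same geodesic words.*

*Proof.* Let $V$ be the real span of the matrices of the letters. For $Y,Z\in V$ and $i=1,2$, let $\omega_i(Y,Z)$ be the coefficient of $A_{(i,q-1)}$ in $YZ-ZY$, and put
$$G_i(Z)=\tau\big(A_{(i,q-1)}Z^{q-1}\big).$$
Both are taken to be zero if $(i,q-1)$ does not exist. If it exists, $G_i$ is a nonzero polynomial with nonnegative coefficients in the coordinates of $Z$. Its monomials are the geodesic words for $(q-1,i)$, read commutatively.

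By hypothesis, the alternating forms $\omega_1,\omega_2$ are not both zero. By $(C_q)$, all relations occurring in $YZ-ZY$ have return distance at least $q-1$. Hence
$$0=\tau\big((YZ-ZY)Z^{q-1}\big)=\omega_1(Y,Z)G_1(Z)+\omega_2(Y,Z)G_2(Z).\tag{1}$$
It follows that $\omega_1,\omega_2,G_1,G_2$ are all nonzero.

Choose $Y,Y'$ with $\omega_1(Y,Y')\ne0$. The linear forms $\omega_1(Y,\cdot)$ and $\omega_1(Y',\cdot)$ are independent, and (1) gives
$$\omega_1(Y,\cdot)\,\omega_2(Y',\cdot)=\omega_1(Y',\cdot)\,\omega_2(Y,\cdot).$$
By unique factorization, $\omega_2(Y,\cdot)=-\kappa\,\omega_1(Y,\cdot)$ for a constant $\kappa$. Now (1) gives $G_1=\kappa G_2$, so $\kappa>0$ and $\omega_2=-\kappa\omega_1$. This proves (a) and (b).

If $q=2$, then $d^*$ and $\delta^*$ are distinct letters, contrary to (b). ∎

Theorem 3 follows from (a).

## 3. Tools for valencies at most two

From now on all intersection numbers are at most 2, so $k_r=p_{rr^*}^1\le2$. A relation $r$ is *thin* if $k_r=1$ and *thick* if $k_r=2$. The thin relations form a group, acting on $X$ by $o\mapsto ot$.

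**(Q1)** If $(o,y)\in r$ and $ys=\{z,z'\}$, where possibly $z=z'$, then
$$\hat r\hat s=\tfrac12(\hat t+\hat t'),\qquad t=\tilde\partial(o,z),\quad t'=\tilde\partial(o,z').$$
This is the standard identity $k_tp_{rs}^t=k_rp_{ts^*}^r$. The same formula holds if we fix a pair in $s$ and extend it backwards by $r$. In particular $|rs|\le2$, with equality only if $r$ and $s$ are thick.

**(Q2)** The permutation $\sigma_o$ that swaps the two points of $or$ for every thick $r$, and fixes all other points, is an automorphism.

Indeed, the two forms of (Q1) show that the multisets $\{\tilde\partial(y,z),\tilde\partial(y,\sigma_oz)\}$ and $\{\tilde\partial(\sigma_oy,\sigma_oz),\tilde\partial(y,\sigma_oz)\}$ are equal.

Consequently, *the relation between two points of a set $or$ is symmetric*. For thick $r$ we may therefore write
$$rr^*=\{1,\lambda(r)\},\qquad r^*r=\{1,\rho(r)\},$$
with $\lambda(r),\rho(r)$ symmetric and different from 1. For $e\neq1$, we have $r\in er$ exactly when $e=\lambda(r)$, and $r\in re$ exactly when $e=\rho(r)$. Reversing all arcs of $\Gamma$ reverses products and interchanges $\lambda$ and $\rho$.

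**(Q3)** (Hirasaka and Muzychuk; see [10, Lemma 5.1].) Let $r,s$ be thick.

- If $\rho(r)\ne\lambda(s)$, then $rs$ consists of two thick relations, each with intersection number 1.
- If $\rho(r)=\lambda(s)$ is thick, then $rs$ consists of one thin and one thick relation.
- If $\rho(r)=\lambda(s)$ is thin, then $rs$ consists of one thick relation or of two thin relations.

**(Q4)** If $x$ is thick and $\lambda(x)=\rho(x)=e$ is thin, then for each $j\ge1$ the ends of the $x$-walks of length $j$ from a given vertex form a pair $\{z,ze\}$.

This follows from $ex=xe=x$. By (Q3), it applies whenever $x$ is thick and $|x^2|=1$.

**(Q5)** (Muzychuk and Ponomarenko [10, Corollary 1.2].) An association scheme with valencies at most 2 is schurian unless the closed subset generated by all $rr^*$ is a Klein four-group of thin relations. In particular, if some $\rho(r)$ is thick, then $\operatorname{Aut}\Gamma$ is transitive on every relation.

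### Straight walks

Let $x$ be a letter with $|x^2|=2$, and fix one element of $x^2$. Call a corner of $x$-arcs *straight* if it has this relation, and a *turn* otherwise. By (Q1), every $x$-arc has exactly one straight continuation in each direction. An $x$-walk is *straight* if it has no turn. It has *shape* $(i,j)$ if it has length $i+j$ and exactly one turn, after its $i$-th arc.

Define permutations $g,h$ of the set of $x$-arcs, acting on the right. The map $g$ sends an arc to its straight successor, and $h$ sends it to the other $x$-arc with the same tail. Put $\bar g=hgh$.

Apply a word in $g,\bar g$ to an arc $\alpha$, one symbol at a time. The successive tails trace an $x$-walk, which turns exactly where the symbol changes. Every $x$-walk from the tail of $\alpha$ arises in this way.

**Lemma 3.1.** *Let $j\ge2$. Suppose that:*

*(i) no $x$-walk of length $j$ with a turn has the same ends as a straight walk of length $j$;*

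*(ii) every walk of shape $(j,1)$ has the same ends as some walk of shape $(1,j)$.*

*Then $g^j\bar g=\bar gg^j$ and $\bar g^jg=g\bar g^j$.*

*Proof.* Let $o_0,\dots,o_j,z$ be traced by $g^j\bar g$ from $\alpha$. Let $o_0,z_0,\dots,z_j=z$ have shape $(1,j)$. By (i), $z_0\ne o_1$ and $z_{j-1}\ne o_j$. The first inequality shows that the second walk is traced by $\bar gg^j$.

Now $\alpha g^j\bar g$ is the non-straight successor of $(o_j,z)$, while $\alpha\bar gg^j$ is the straight successor of the other $x$-arc into $z$. These coincide. Conjugating by $h$ gives the second identity. ∎

As in [2, 6], call a letter $x$ *pure* if $L(x)=\{x\}$.

**Lemma 3.2.** *Let $x$ be pure of type $k\ge3$ with $|x^2|=2$, and take $(2,k-2)$ as the straight relation. The $x$-circuits are exactly the straight walks of length $k$. For $1\le j\le k-1$, the relation $B_j=(j,k-j)$ is thick. Each pair in $B_j$ is joined by a unique walk of length $j$, and that walk is straight.*

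*Proof.* An $x$-circuit consists of $x$-arcs, so its proper subwalks are geodesics. Its subwalks of length $j$ therefore have relation $B_j$, and in particular all its corners are straight. Thus each $x$-arc lies on exactly one $x$-circuit, namely its straight continuation.

A walk of length $j$ with relation $B_j$, followed by a fixed straight walk back of length $k-j$, is an $x$-circuit. This gives uniqueness. Hence the two straight walks of length $j$ from a vertex have different ends, and $B_j$ is thick. ∎

The counting in the next proof is adapted from [6, Lemma 2.7].

**Lemma 3.3.** *Let $f$ be a letter of type $k$ with $f\in L(f)$, and assume $(C_{k+1})$. If $f\in ab$ for distinct letters $a,b$, then some $c\in\{a,b\}$ satisfies $c\in L(f)$ or $f\in cf$.*

*Proof.* Suppose not. Then every corner with word $af$ or $bf$ on a closed walk of length $k+1$ has relation $s=(2,k-1)$.

Take an $f$-circuit $o,y,y_1,\dots,o$ whose word begins with $ff$. Let $\{c,c'\}=\{a,b\}$, in either order. By $(C_{k+1})$ there is $z$ with $(o,z)\in c$ and $(z,y)\in c'$. Then $(z,y_1)\in s$.

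Using both orders gives $s\in af\cap bf$, and so $s\in fa\cap fb$. Hence $f^*s=\{a,b\}$. Thus $f$ and $s$ are thick, and $p_{cf}^s=p_{fc}^s=1$.

Each $z'\in zf$ has an arc to $y_1$, so $o,z,z',y_1,\dots,o$ is a closed walk of length $k+1$. Therefore $cf=\{s\}$, and $k_ck_f=p_{cf}^sk_s$ gives $k_c=1$. So $a$ and $b$ are both thin, contradicting the thickness of $f\in ab$. ∎

## 4. Shortest closed walks through an arc

For commutative digraphs the following dichotomy is contained in [6, Section 2]. We need it under the weaker hypothesis $(C_q)$. In particular, we cannot assume $\lambda(x)=\rho(x)$.

**Proposition 4.1.** *Assume $(C_q)$, and let $d$ be a letter of type $q$. Then either $d$ is pure, or $q\ge3$, the letter $f=(1,q-2)$ lies in $d^2$, and $L(d)=\{d,f\}$.*

*Proof.* We use induction on $q$, the case $q=2$ being trivial. Let $q\ge3$ and put
$$m=q-1,\qquad L=L(d),\qquad f=(1,q-2),\qquad u=(2,q-2).$$
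The last two need not both exist. By $(C_q)$, a letter $c$ lies in $L$ exactly when $dc$ contains $f$ or $u$. Moreover, $f$ and $u$ have the same intersection numbers in $dc$ as in $cd$.

**Step 1. If $f\in dx$ for a letter $x$, then $x=d$.**

Suppose $x\ne d$. Since $d$ is not symmetric, $f\notin df$, so $x\ne f$. As $x\in L$, its type is at most $q-2$, and hence $q\ge4$. By induction $f\in L(f)$, while $d\notin L(f)$. Lemma 3.3 gives $x\in L(f)$ or $f\in xf$.

If $f\in xf$, then $x$ is symmetric, and $f\in xd$ gives $d\in xf$. A $d$-circuit beginning with $dxf$ shows that $xf$ also contains a relation of length 2. This contradicts $|xf|\le2$.

So $x\in L(f)$, and by induction $x=(1,q-3)\in f^2$. Together with $f\in dx\cap xd$, this gives
$$f^*x=xf^*=\{f,d^*\}.$$
Thus $f$ and $x$ are thick. By (Q1) we can label $ox=\{y_1,y_2\}$ and $of=\{z_1,z_2\}$ so that $y_1,z_2,y_2,z_1,y_1$ has word $dfdf$. Hence $q=4$ and $x=(1,1)$. This walk is a $d$-circuit, so $\rho(x)=\rho(f)=(2,2)=u$.

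Applying (Q3) to $xf^*$ shows that $u$ is thick and $d$ is thin. Therefore $f=dx=xd$ and $u=df=tx$, where $t=d^2\neq1$ is thin and commutes with $x$. Since $u$ is symmetric, $t^2x=x$. As $\lambda(x)=u$ is thick, $t^2=1$. So $t$ is symmetric of length at most 2, and must be $x$ or $u$. Both are thick, a contradiction.

**Step 2. If $f\in d^2$, then $L=\{d,f\}$. Otherwise $|L|=1$.**

By Step 1, $L\setminus\{d\}\subseteq d^*u$. We use the following observation.

> $(*)$ Suppose $d^*u$ consists of two letters. Then $d,u$ are thick and $p_{dc}^u=1$ for both $c\in d^*u$. If a geodesic word for $u^*$ ends in $b$, then $bd\subseteq\{f,u\}$.

The first assertion is (Q1). For the second, take $(z,y)\in u$ and a geodesic $y,\dots,o,z$ with $(o,z)\in b$. Each $z'\in zd$ has an arc to $y$, so the corner $o,z,z'$ lies on a $d$-circuit.

Suppose $f\in d^2$. Subdividing an arc of an $f$-circuit gives a $d$-circuit beginning with $ddf$. Hence $d,f\in L$. The corner $df$ has relation $u$, so a geodesic word for $u^*$ ends in $d$.

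If $L$ contained a third letter $x$, then $d^*u=\{f,x\}$ and $u\notin d^2$. By $(*)$, $d^2=\{f\}$. Then $e=\lambda(d)=\rho(d)$ is thin and $ef=f$. The two points of any set $zd$ therefore have the same $f$-neighbours. This gives $p_{df}^u=2$, contrary to $(*)$.

Now suppose $f\notin d^2$. Then $L\subseteq d^*u$. If $|L|=2$, each $c\in L$ can be moved to the position just before a $d$-arc on a $d$-circuit, so it ends a geodesic word for $u^*$. By $(*)$ and Step 1, $cd=\{u\}$, whence $k_ck_d=p_{cd}^uk_u=2$. Both letters of $L$ are thus thin. Then so is $d^*$, contrary to $(*)$.

**Step 3. If $L=\{x\}$, then $x=d$.**

Suppose $x\ne d$, and let $k\le m$ be the type of $x$. Call a geodesic with relation $d^*$ a *return path*. Each return path is an $x$-walk of length $m\ge2$.

*Case A: all corners of all return paths have the same relation $T$.*

Let $y_0,\dots,y_m$ be a return path. Choose $i$ maximal with $j:=\partial(y_i,y_0)\ge i$. Then $1\le i<m$ and $j-1\le\partial(y_{i+1},y_0)\le i$. Hence $j\in\{i,i+1\}$, and in both cases
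$$\tilde\partial(y_j,y_0)=(i,j)=\tilde\partial(y_0,y_i).$$
The word of a geodesic from $y_j$ to $y_0$, together with the relation of any one of its corners, can therefore be reproduced between $y_0$ and $y_i$. So every such geodesic is an $x$-walk with all corners of relation $T$. In particular $y_j,\dots,y_m,y_0$ is not a geodesic, which gives $i+j\le m$.

Thus $y_0$ and $y_{i+j}$ are ends of $x$-walks of length $i$ from $y_j$ with all corners of relation $T$. If $x$ is thin or $|x^2|=2$, two such walks are equal or are interchanged by $\sigma_{y_j}$. Otherwise (Q4) applies. In every case $\tilde\partial(y_0,y_{i+j})$ is symmetric, contradicting the maximality of $i$.

*Case B: two relations occur as corners of return paths.*

Then $x^2=\{S,T\}$ consists of two relations of length 2. Hence $k\ge3$, and $x$ is pure by induction. Use Lemma 3.2, with $S=(2,k-2)$ straight and $B_k=1$. Since $m\ge k$, every return path has a turn. Some return path therefore has both a turn and a straight corner.

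*Claim. If $2\le j\le k-1$ and a return path has a subwalk of shape $(j,1)$ or $(1,j)$, then $g^j$ and $\bar g^j$ are central in $\langle g,\bar g\rangle$.*

By (Q1),
$$\hat B_j\hat x=\tfrac12(\hat B_{j+1}+\hat E),\qquad \hat x\hat B_j=\tfrac12(\hat B_{j+1}+\hat E').$$
Here $E$ is the relation of every walk of shape $(j,1)$, and $E'$ is that of every walk of shape $(1,j)$. Both differ from $B_{j+1}$ by Lemma 3.2.

For a word $w$ of length at most $q-j-1$, Lemma 2.1 gives $N_{B_j}(xw)=N_{B_j}(wx)$. By cyclicity of the trace,
$$N_E(w)=N_{E'}(w).\tag{2}$$
Take for $w$ the word that completes the given subwalk to its $d$-circuit. One side of (2) is positive, so both are. Since $w$ contains $d$, walks of both shapes are geodesics. So $E$ and $E'$ have length $j+1$ and return distance at most $q-j-1$. By (2) their return distances are equal. Thus $E=E'$, and Lemma 3.1 proves the claim.

The claim applies with $j=2$. We deduce that $g$ and $\bar g$ commute. If $k=3$, this follows from $g^3=1$.

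Let $k\ge4$. We have $T\ne u$, since otherwise a turn could be replaced by $dx$, giving $d\in L$. So the return distance of $T$ lies between $k-1$ and $q-3$. Hence $m\ge k+1\ge5$.

By symmetry, some return path is traced by a word containing $g^2$ and $\bar g$. The factor $g^2$ is central, so moving it gives another return path. If another $g$ occurs, move $g^2$ next to it. Otherwise rewrite the word as $g^2\bar g^{m-2}$. Either way we obtain a subwalk of shape $(3,1)$ or $(1,3)$. By the claim $g^3$ is also central, and so $g\bar g=\bar gg$.

Some return path $y_0,\dots,y_m$ is therefore traced by $g^i\bar g^j$, where $i+j=m\ge k$. As $g^k=\bar g^k=1$, we have $i,j\le k-1$. Both $y_0$ and $y_k$ lie in $y_iB_i^*=y_iB_{k-i}$, so $\tilde\partial(y_0,y_k)=(k,k)$ by (Q2). These vertices lie on a closed walk of length $q$. Hence
$$2k\le q=i+j+1\le2k-1,$$
a contradiction. ∎

## 5. The letters commute

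**Proposition 5.1.** *$A_aA_b=A_bA_a$ for all letters $a,b$.*

*Proof.* Otherwise there is $q$ such that $(C_q)$ holds and $(C_{q+1})$ fails. Take $d,\delta$ from Proposition 2.2, whose conclusions we call (a) and (b). Put $m=q-1$ and $u=(2,q-2)$. Proposition 4.1 gives two cases.

### Case 1: $d$ is pure

By (b), $d^m$ contains both $d^*$ and $\delta^*$. So $d$ is thick, and $|d^2|=2$ by (Q4). By Lemma 3.2, $u$ is thick, and a $d$-walk of length $m$ with relation $\delta^*$ has a turn. The relation of this turn has length 2, has return distance $q-2$ or $q-1$, and differs from $u$. Hence
$$d^2=\{u,\delta\}.$$

Choose letters $a\ne b$ with $p_{ab}^d>p_{ba}^d$. There is a closed walk with word $abd^m$. For $c\in\{a,b\}\setminus\{d\}$, it has a corner with letters $c$ and $d$. By purity, this corner has relation $d$ or $\delta$. If $d\notin cd\cup dc$, then (a) gives $p_{cd}^\delta=p_{dc}^\delta$. Therefore
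$$c\in\{\lambda(d),\rho(d)\}\cup d^*\delta.\tag{3}$$

If $\delta$ is thin, then $d^*\delta=\{d\}$, and $\lambda(d)=\rho(d)=:e$ by (Q3). Thus $\{a,b\}=\{d,e\}$. But $p_{de}^d=1=p_{ed}^d$, a contradiction.

So $\delta$ is thick and $\lambda(d)\ne\rho(d)$. If neither is a letter, then $d\in ab$ forces $a,b\ne d$. By (3), $d^*\delta$ would contain the three elements $a,b,d$, which is impossible.

Reversing all arcs if necessary, we may thus assume $\lambda(d)=e=(1,1)$. Then $d\in ed$ and $d\notin de$, so $\delta\in de$ by (a). For $(o,z)\in\delta$, the two points $y,y'$ of $od$ can be labelled so that $(y,z)\in d$ and $(y',z)\in e$. Hence $\rho(d)\in de$, and so $\rho(d)=(2,2)$.

This gives a closed walk with word $dede$. By purity $q=3$, so $\rho(d)=\delta$ and $d^2=\{d^*,\delta\}$. Therefore
$$\tau(A_d^{\mathsf T}A_d\,A_d^2)>0=\tau(A_dA_d^{\mathsf T}A_d^2),$$
contradicting cyclicity of the trace.

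### Case 2: $f=(1,q-2)\in d^2$ and $L(d)=\{d,f\}$

Subdividing an $f$-arc shows that $L(f)\subseteq L(d)$, so $f$ is pure. Also $df^{m-1}$ is a geodesic word for $d^*$. Since $d$ is not symmetric, $f\notin df\cup fd$. Every corner with letters $d,f$ on a $d$-circuit thus has relation $u$.

By (b), some permutation of $df^{m-1}$ contains both $d^*$ and $\delta^*$. So $f$, and hence $d$, is thick. Moreover $|d^2|=2$, by (Q4) applied to $d$-walks of length $2m-1$.

**Subcase 2a: $q=3$.** Here $f=(1,1)$, $u=d^*$ and $\delta=(2,2)$. Reversing arcs if necessary, assume $df=\{d^*,\delta\}$. The elements of $f^2$ are symmetric, so $d^*\notin f^2$, and then $\delta\notin f^2$ by (b). Hence $\rho(f)=f$, and there is an $f$-triangle $y,y',y''$.

Since $f\in d^2$, there is a closed $d$-walk $y,z,y',z',y$. By (Q1) and $df=\{d^*,\delta\}$, both $(z,y'')$ and $(z',y'')$ lie in $\delta$. Applying (Q1) to $(z,y'')$ gives $\delta f=\{d,d^*\}$. Thus $(z,z')\notin f$.

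Consequently $\tilde\partial(z,z')$ and its transpose both equal the unique element of $d^2\setminus\{f\}$. This element is symmetric and is not 1, so it is $\delta$. Now (b) gives $d^*\in d^2=\{f,\delta\}$, a contradiction.

**Subcase 2b: $q\ge4$.** Now $f$ is not symmetric, so $d\notin df\cup fd$. By (a) and $(C_q)$,
$$p_{df}^r=p_{fd}^r\quad\text{for all $r$ of return distance at most }q-1.\tag{4}$$
In particular $\delta^*\in f^{m-1}d$.

*First, $|df|=|fd|=2$.* Otherwise, by (4) and counting valencies, both products equal the thick relation $u$. By (Q3), $\lambda(d)$ and $\lambda(f)=\rho(d)$ are thin. Both fix $u$ under left multiplication, so both equal $\lambda(u)$. Thus $\lambda(d)=\rho(d)$ is thin. This contradicts (Q3), because $|d^2|=2$ and $f$ is thick.

Call a corner of $d$-arcs straight if its relation is $f$.

*Second, straight walks of length $2m$ are closed.* Let $o_0,\dots,o_{m-1},o_0$ be an $f$-circuit, with indices modulo $m\ge3$. Subdivide its arcs into $d$-walks $o_i,z_i,o_{i+1}$.

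In the $d$-circuit $o_0,z_0,o_1,o_2,\dots$, replace $z_0,o_1,o_2$ by a corner $z_0,z',o_2$ with word $fd$. Then $(z',o_3)$ and $(z_1,o_3)$ both lie in $u$. As $|df|=2$, (Q1) gives $z'=z_1$. So $(z_0,z_1)\in f$, and likewise the whole subdivided circuit is straight. Every $d$-arc begins such a subdivision, which proves the assertion.

In particular, straight walks of lengths 3 and $2m-1$ have relations $u$ and $d^*$, respectively.

Now take a geodesic with relation $\delta^*$ and word $f^{m-1}d$. Subdivide it into a $d$-walk $v_0,\dots,v_{2m-1}$. This walk is not straight, and it turns only at even indices. If its last turn is at $v_{2l}$, then
$$v_0,v_2,\dots,v_{2l},v_{2l+1},v_{2l+3},\dots,v_{2m-1}$$
is another geodesic with relation $\delta^*$. The relation of its corner $v_{2l-2},v_{2l},v_{2l+1}$ has return distance $q-2$ or $q-1$. It is not $u$, since $|fd|=2$ and the straight continuation gives $u$. So it is $\delta$, and (4) gives
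$$df=fd=\{u,\delta\}.$$

Thus the pairs in $\delta$ are exactly the ends of walks of shape $(2,1)$, and also exactly the ends of walks of shape $(1,2)$. Lemma 3.1 gives $g^2\bar g^2=\bar g^2g^2$. The two walks of shape $(2,2)$ from a vertex $o$ therefore have the same end. They are interchanged by $\sigma_o$, so their relation is thin.

Suppose there is a turn at $v_{2i}$ with $i\le m-2$. Then $t=\tilde\partial(v_{2i-2},v_{2i+2})\in f^2$ is thin. It has length 2 and return distance between $m-2$ and $m$. Since $f^*t=\{f\}$, while $d\in f^*u\cap f^*\delta$, we have $t\ne u,\delta$. So $t=(2,m-2)$.

This is also the relation of a straight walk of length 4. Hence $f^2=\{t\}$ by (Q1), contrary to (Q3).

The only turn is therefore at $o=v_{2m-2}$, and the straight continuation of $v_0,\dots,o$ reaches $v_0$ in two more steps. Let $y\ne v_{2m-3}$ be the other $d$-predecessor of $o$. Then $(y,v_{2m-1})\in f$, and a walk of shape $(1,2)$ joins $y$ to $v_0$. So $y$ and $v_{2m-1}$ both lie in $v_0\delta^*$. By (Q2), $f$ is symmetric, a contradiction. ∎

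## 6. Proof of Theorem 1

Let $\mathcal B$ be the commutative unital algebra generated by the matrices of the letters.

**Lemma 6.1.**

*(i) Every thick letter $a$ has $\lambda(a)=\rho(a)$, and $\mathcal B$ is closed under transposition.*

*(ii) If $t$ is thin, then $o\mapsto ot$ is an automorphism, and $A_t$ commutes with every $A_r$.*

*(iii) If $a,b$ are letters and $r\in ab$, then $A_r$ commutes with $A_a$.*

*Proof.* The return distance of $r$ is the least length of a word $w$ with $N_r(w)>0$. Hence, if
$$\tau((\hat r-\hat s)B)=0\quad\text{for all }B\in\mathcal B,\tag{5}$$
then $r$ and $s$ have the same return distance. Also $\tau((YZ-ZY)B)=0$ for all $Y,B\in\mathcal B$ and every matrix $Z$.

For a thick letter $a$, the commutator of $A_a$ and $A_a^{\mathsf T}$ is $2(\widehat{\lambda(a)}-\widehat{\rho(a)})$. These two symmetric relations thus have the same return distance, so they are equal. The matrix of every letter is therefore normal, and its transpose is a polynomial in it. This proves (i).

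By transposition, (5) now implies $r=s$. So a commutator $YZ-ZY$ with $Y\in\mathcal B$ vanishes whenever it is a multiple of some $\hat r-\hat s$.

This applies to $\hat a\hat t-\hat t\hat a$ for a letter $a$ and a thin relation $t$. Thus $o\mapsto ot$ is an automorphism of $\Gamma$, and so preserves every relation. This proves (ii).

If $r\in ab=ba$, then $b\in a^*r\cap ra^*$. By (Q1), the commutator of $A_a^{\mathsf T}$ and $A_r$ has the form above, so it vanishes. Since $A_a$ is a polynomial in $A_a^{\mathsf T}$, (iii) follows. ∎

Call a thick letter $a$ *generic* if $\rho(a)$ is thick. Let $\mathcal G$ be the set of relations occurring in products of thin relations and generic letters. Since $X$ is finite, the relations occurring in products of members of any given set are closed under transposition.

**Lemma 6.2.** *Either $\mathcal G$ contains every relation, or $\rho$ takes a single thin value on all thick letters.*

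*Proof.* Suppose neither holds. Call a letter *outer* if it is not in $\mathcal G$. Outer letters exist, and each outer letter $c$ is thick with $\rho(c)$ thin. Call $(c,a)$ *admissible* if $c$ is outer and $a$ is a thick letter with $\rho(a)\ne\rho(c)$. Admissible pairs exist.

Let $(c,a)$ be admissible and put $e=\rho(c)$. By (Q1) and (Q3), $ca=ac$ consists of two thick relations, interchanged by multiplication by $e$.

*Neither is a letter.* Suppose $f\in ca$ is a letter. Then $fe\ne f$, so $\rho(f)\ne e$. By Proposition 4.1 and Lemma 3.3, one of $c,a$ lies in $F=\bigcup_{j\ge1}f^j$. As $c\in fa^*$, in either case $c\in F$. Since $c$ is outer, $f$ is not generic. Then (Q4) gives $\rho(c)=\rho(f)$, a contradiction.

Take a shortest closed walk whose letters include an admissible pair, and let $n$ be its length. Put $s=(2,n-2)$. Let $(c,a)$ be any admissible pair on this walk, and permute its word into the form $caw$. By minimality, both elements of $ca$ have return distance at least $n-2$. So $s\in ca$ and $N_s(w)>0$.

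*No thick letter $b$ of $w$ has $\rho(b)=\rho(c)$.* Otherwise, with $e=\rho(c)$, we would have $A_eA_w=A_w$. Then $N_{se}(w)>0$, so $se=(2,n-2)=s$, which is false.

Since $c\notin\mathcal G$, the rest of the walk contains an outer letter $c'$. By the preceding paragraph, $\rho(c')\ne\rho(c)$. Thus $(c,c')$ and $(c',c)$ are both admissible.

If all the remaining letters were thin, then $c^*=c't$ with $t$ thin, which would give $\rho(c)=\rho(c')$. So the walk has a third arc with a thick letter $b$, and $\rho(b)\notin\{\rho(c),\rho(c')\}$.

Now $s\in cc'\cap cb$, so $c',b\in c^*s$. With $e=\rho(c)$ we have $ec^*=c^*$ and $ec'\ne c'$, so $c^*s=\{c',ec'\}$. This gives $\rho(b)=\rho(c')$, a contradiction. ∎

We now finish the proof of Theorem 1.

**Case I: there is no generic letter.** If all relations are thin, Lemma 6.1(ii) applies. Otherwise Lemma 6.2 gives a thin $e$ with $\rho(a)=e$ for all thick letters $a$.

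By induction on the length of a word $w$, the walks with word $w$ from a given vertex end in a set of the form $\{z\}$ or $\{z,ze\}$. So if $r\in w$ is thick, then $A_w$ is a multiple of $A_r$, and $A_r\in\mathcal B$. Since thin relations are central, $\Gamma$ is commutative.

**Case II: there is a generic letter $x$.** Then $\mathcal G$ contains every relation. We construct a transitive abelian group of automorphisms.

By (Q3), $x^2=\{t,S\}$ with $t$ thin and $S$ thick. Take $S$ as the straight relation. By (Q5), some automorphism $\gamma$ maps an $x$-arc to its straight successor. Hence the set
$$U=\{o:\ o,\gamma o,\gamma^2o\text{ is a straight $x$-walk}\}$$
is nonempty. We show that $U=X$.

The set $U$ is invariant under $\gamma^{\pm1}$ and under the automorphisms given by thin relations, since these commute with $\gamma$. For $o\in U$,
$$ox=\{\gamma o,\ (\gamma^{-1}o)t\}\subseteq U.\tag{6}$$
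If $b$ is generic with $\rho(b)=\rho(x)$, then (Q3) applied to $x^*b$ gives $b=xt'$ with $t'$ thin. So $ob\subseteq U$ as well.

Let $b$ be generic with $\rho(b)\ne\rho(x)$. A *square* is a quadruple $(o_0,o_1,z_0,z_1)$ with
$$(o_0,o_1),(z_0,z_1)\in x,\qquad(o_0,z_0),(o_1,z_1)\in b.$$
Its *diagonal* is $\tilde\partial(o_0,z_1)$. By (Q3), each of $xb=bx$ and $x^*b=bx^*$ has two elements, with intersection numbers 1. Hence any $o_1\in o_0x$ and $z_0\in o_0b$ extend to a unique square. Also, a square is determined by $(o_0,o_1)$ and its diagonal.

Take $o_0\in U$, put $o_i=\gamma^io_0$, and let $z_0\in o_0b$. Form the squares $(o_0,o_1,z_0,z_1)$ and $(o_1,o_2,z_1,z_2)$, with diagonals $r_0$ and $r_1$.

The walk $z_0,z_1,z_2$ is straight. Otherwise $z_2=z_0t$, and $o_1,o_0t,z_2$ and $o_1,o_2,z_2$ would be distinct walks with word $xb$ and the same ends.

Put $s=\tilde\partial(o_0,z_2)$. Since $z_1x=\{z_2,z_0t\}$ and $o_1x^*=\{o_0,o_2t^*\}$, (Q1) and Lemma 6.1 give
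$$\hat x\hat r_0=\hat r_0\hat x=\tfrac12(\hat s+\hat t\hat b)=\hat x\hat r_1.$$
If $r_0\ne r_1$, then $\hat x\hat b=\frac12(\hat r_0+\hat r_1)$, and therefore
$$\tfrac12(\hat S+\hat t)\hat b=\hat x^2\hat b=\tfrac12(\hat s+\hat t\hat b).$$
This gives $|Sb|=1$, contrary to (Q3), since $S$, $b$ and $\lambda(b)$ are thick.

So $r_0=r_1$, and $\gamma$ maps the first square to the second. Hence
$$\gamma z_0=z_1,\qquad\gamma z_1=z_2,\tag{7}$$
and $z_0\in U$. Thus $U$ is closed under all thin relations and generic letters, so $U=X$.

Choose generic letters $x_1,\dots,x_l$, one for each value of $\rho$ on the generic letters. Choose corresponding automorphisms $\gamma_1,\dots,\gamma_l$ as above. For $i\ne j$ and any vertex $o$, (7) shows that $\gamma_i\gamma_jo$ and $\gamma_j\gamma_io$ both equal the unique point of
$$(\gamma_io)x_j\cap(\gamma_jo)x_i.$$
So the $\gamma_i$ commute. Together with the automorphisms given by thin relations, they generate an abelian group $H$.

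By (6), each orbit of $H$ is closed under all thin relations and generic letters. Hence $H$ is transitive, and therefore regular. Identifying $X$ with $H$, every $A_r$ is a sum of translation matrices of an abelian group. These matrices commute, so $\Gamma$ is commutative. ∎

## References

1. K. Wang and H. Suzuki, Weakly distance-regular digraphs, *Discrete Math.* 264 (2003), 225–236.
2. H. Suzuki, Thin weakly distance-regular digraphs, *J. Combin. Theory Ser. B* 92 (2004), 69–83.
3. K. Wang, Commutative weakly distance-regular digraphs of girth 2, *European J. Combin.* 25 (2004), 363–375.
4. Y. Yang, B. Lv and K. Wang, Weakly distance-regular digraphs of valency three, I, *Electron. J. Combin.* 23(2) (2016), P2.12.
5. Y. Yang, B. Lv and K. Wang, Weakly distance-regular digraphs of valency three, II, *J. Combin. Theory Ser. A* 160 (2018), 288–315.
6. Y. Yang, B. Lv and K. Wang, Quasi-thin weakly distance-regular digraphs, *J. Algebraic Combin.* 51 (2020), 19–50; arXiv:1609.04962.
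7. Y. Yang and K. Wang, Thick weakly distance-regular digraphs, *Graphs Combin.* 38 (2022), Paper 37.
8. Y. Fan, Z. Wang and Y. Yang, Weakly distance-regular digraphs of one type of arcs, *Graphs Combin.* 38 (2022), Paper 89.
9. S. Li and Y. Yang, $s$-quasi-transitive weakly distance-regular digraphs, arXiv:2611.07251.
10. M. Muzychuk and I. Ponomarenko, On quasi-thin association schemes, *J. Algebra* 351 (2012), 467–489; arXiv:1010.4450.

Statement numbers in [6] and [10] refer to the arXiv versions.
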